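# On eigenvalues of a high-dimensional rank correlation matrix with elliptical dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ observations in dimension $p\asymp n$ whose copula is a Gaussian scale mixture with a general correlation matrix. The margins and the mixing law are unknown, and the data need not have any moments. The spectrum of Kendall's matrix then depends on the mixing law. We construct a rank-based correlation matrix that reproduces the spectrum of the Pearson matrix of the unobserved Gaussian sample. Its leading eigenvalues agree with the Gaussian ones to within $n^{-1+\epsilon}$, and so does the bulk up to a shift of $n^{\epsilon}$ in the index. As consequences, we obtain the generalized Marčenko–Pastur law, the Tracy–Widom law under general dependence, and the optimal threshold for detecting a spike. None of these depends on the margins or on the mixing law.

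*MSC2020:* Primary 62H12, 62G35; secondary 60B20.

*Keywords:* Elliptical copula, Kac's walk, rank correlation matrix, random matrix theory, Tracy–Widom law.

## 1. Introduction

Principal component analysis, factor analysis and many tests of dependence rest on the eigenvalues and eigenvectors of a correlation matrix. For a symmetric $p\times p$ matrix $H$ with eigenvalues $\lambda_1(H)\ge\dots\ge\lambda_p(H)$, the *empirical spectral distribution* is
$$F^H(x)=\frac1p\sum_{k=1}^p1\{\lambda_k(H)\le x\}.$$
Its limit is the *limiting spectral distribution* (LSD).

For Gaussian data with $p/n\to c$, the spectrum of the sample covariance matrix is well understood. The LSD is the generalized Marčenko–Pastur law. The largest eigenvalue has Tracy–Widom fluctuations (Johnstone 2001; El Karoui 2007; Lee and Schnelli 2016), unless a population spike passes the threshold of Baik, Ben Arous and Péché (2005).

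These results fail for heavy-tailed data, which is the reason for using ranks. With independent coordinates, the LSD and the Tracy–Widom law are known for both Kendall's and Spearman's matrices. Li, Wang and Wang (2023) began the study of dependent coordinates by finding the LSD of Kendall's matrix. Their condition holds for Gaussian copulas, but it excludes the multivariate $t$ and every other non-Gaussian scale mixture (Proposition 2.1). Such mixtures are the standard model for heavy-tailed dependent data (Han and Liu 2014). Bouchaud, Bousseyroux, Espana and Smerlak (2026) showed that the LSD of Spearman's matrix changes with the mixing law. Table 1 summarizes the results known to us.

*Table 1. Spectral results for rank correlation matrices.*

| Model | Matrix | LSD | Tracy–Widom |
|---|---|---|---|
| Independent | Kendall | Bandeira et al. (2017) | Bao (2019b) |
| Independent | Spearman | Bai and Zhou (2008) | Bao (2019a) |
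| Gaussian copula | Kendall | Li, Wang and Wang (2023) | |
| Gaussian copula | Spearman | Wu and Wang (2022) | |
| Scale mixture | Spearman | Bouchaud et al. (2026) | |
| Scale mixture, general $\Sigma$ | $\hat R_n$ below | Corollary 3.2 | Theorem 4.1 |

Several other results are close to ours.

- Wegkamp and Zhao (2016) and Han and Liu (2017) bound the spectral norm error of estimators based on Kendall's tau. Their bounds do not vanish when $p\asymp n$.
- Zhang, Cheng and Singer (2016) compare Tyler's estimator with a Gaussian sample covariance matrix. That estimator needs known margins.
- For Gaussian copulas, normal scores are studied by Karamikabir and Arashi (2026), and are compared entrywise with the latent Pearson matrix in arXiv:2612.30003.
- The local law of Fan, Ma, Paquette and Wang (2026) and the edge universality of Chen and Lyu (2026) require independent observations with concentrated quadratic forms. Ranks from a scale mixture have neither property.

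The question behind this line of work is whether ranks can recover the Gaussian spectral theory from heavy-tailed dependent data. We show that they can, down to the scale $n^{-1+\epsilon}$. This is finer than the Tracy–Widom scale $n^{-2/3}$. The proof conditions on the latent sample covariance matrix, which freezes its eigenvectors. The randomness that remains is a Haar rotation of the observations, and we control it by the spectral gap of Kac's walk.

Section 2 describes the model and the new matrix. Section 3 contains the main theorem. Section 4 gives the Tracy–Widom law and examples. The proofs are in the Appendix.

## 2. Background on rank correlation matrices

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ is the Frobenius norm. We write $\operatorname{corr}(M)=\operatorname{diag}(M)^{-1/2}M\operatorname{diag}(M)^{-1/2}$. The standard normal distribution function and density are $\Phi$ and $\varphi$, and $\bar\Phi=1-\Phi$.

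### 2.1. Kendall's matrix under elliptical dependence

We observe
$$x_i=\big(f_1(\xi_iz_{i1}),\dots,f_p(\xi_iz_{ip})\big)^T,\qquad i=1,\dots,n.\tag{2.1}$$
Here $z_i\sim N(0,\Sigma)$ and $\xi_i\sim\nu$ are all independent, $\xi_i>0$, and the $f_j$ are strictly increasing. The $f_j$, $\nu$ and $\Sigma$ are unknown. For some constant $C_0>1$ we assume:

- **(A)** $\Sigma$ is a correlation matrix with eigenvalues in $[1/C_0,C_0]$.
- **(B)** $\nu$ is fixed, $P(\xi\le s)\le C_0s^2$ for $s>0$, and $P(\xi>C_0t)\le\frac12P(\xi>t)$ for $t\ge C_0$.
- **(C)** $p/n\to c\in(0,\infty)$.

Condition (B) allows a regularly varying tail with any positive index. It covers the Gaussian, contaminated normal, Laplace and elliptical stable laws, and the $t$ law with any positive degrees of freedom.

Let $A_{ij}=\operatorname{sign}(x_i-x_j)$. Kendall's matrix is $K_n=\binom n2^{-1}\sum_{i<j}A_{ij}A_{ij}^T$. Put
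$$T=\frac2\pi\arcsin\frac{\xi_1^2}{\sqrt{(\xi_1^2+\xi_2^2)(\xi_1^2+\xi_3^2)}}.$$

**Proposition 2.1.** *If $\nu$ is not a point mass, then $p^{-2}\operatorname{var}(A_{12}^TA_{13})\ge\operatorname{var}T>0$. If $\Sigma=I$, then under (C),*
$$p^{-1}E\operatorname{tr}K_n^2\to1+\tfrac49c+4c\operatorname{var}T.$$

Thus Assumption (A) of Li, Wang and Wang (2023) fails, and the second spectral moment of $K_n$ already depends on $\nu$.

Our benchmark is the unobservable *oracle*
$$S_n=\frac1n\sum_{i=1}^nz_iz_i^T,\qquad R_n=\operatorname{corr}(S_n).$$

### 2.2. Normal scores from templates

When $p$ is large, the coordinates of one observation form an approximately normal sample. Their ranks therefore show how to convert ranks into normal scores for other observations of a similar scale.

Fix $\delta\in(0,1/9)$ and put $\kappa=1/\log n$ and $L_0=\lfloor n^{1-2\delta}\rfloor$. Assume $n=2m$, dropping one observation if necessary. Split the sample into a *reference* half $x'_1,\dots,x'_m$ and a *target* half $x_1,\dots,x_m$.

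1. **Scores.** Let $r_j(t)=\#\{l:x'_{lj}\le t\}$. For $l\le L_0$ define
$$\psi_l(r)=\Phi^{-1}\Big(\frac{1+\#\{k:r_k(x'_{lk})\le r\}}{p+2}\Big),\qquad v_l(x)=\big(\psi_l(r_j(x_j))\big)_{j\le p},\qquad N_l(x)=\frac{\|v_l(x)\|}{\sqrt p}.$$

2. **Templates.** Go through $l=1,\dots,L_0$. Keep $l$ unless $|N_k(x'_l)-1|\le\kappa$ for some kept $k<l$. Call the kept set $\mathcal T$.

3. **Labels.** For each target observation, draw independently $\omega_i$ uniform on $[2\kappa,3\kappa]$ and $\gamma_i\sim N(0,1)$. Let $\ell_i$ be the first $l\in\mathcal T$ with $|N_l(x_i)-1|\le\omega_i$. Set
$$y_i=v_{\ell_i}(x_i)/N_{\ell_i}(x_i),\qquad t_i=N_{\ell_i}(x_i)+\gamma_i/\sqrt p.$$
If there is no such $l$, set $\ell_i=0$, $y_i=0$ and $t_i=0$.

4. **Centering.** Let $\mathsf P$ be the orthogonal projection of $\mathbb R^m$ onto the span of the vectors $(1\{\ell_i=l\}t_i^a)_{i\le m}$, for $l\in\mathcal T$ and integers $0\le a\le n^\delta$, together with the coordinate vectors of the indices with $\ell_i=0$. With $Y$ the matrix with rows $y_i^T$, put $C_1=m^{-1}Y^T(I-\mathsf P)Y$.

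Exchange the two halves to obtain $C_2$, and define
$$\hat R_n=\tfrac12\{\operatorname{corr}(C_1)+\operatorname{corr}(C_2)\}.$$

This is a correlation matrix that can be computed in polynomial time. It uses the data only through the ranks, so in the proofs we take $f_j(x)=x$. Step 4 removes a bias of low rank that depends on $\xi_i$ and is not negligible in spectral norm. Step 1 adapts quantile normalization (Bolstad et al. 2003). Exchanging the halves is the cross-fitting device of Schick (1986).

### 2.3. Preliminary results

We say that an event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\epsilon Y$ w.o.p. for every $\epsilon>0$, uniformly in all indices. For matrices this refers to the spectral norm.

**Proposition 2.2.** *Assume (A)–(C). There is a decomposition*
$$\hat R_n=R_n+\Delta_n-Q_n,\qquad Q_n\succeq0,$$
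*and an event $\Omega$ with $P(\Omega)\to1$ on which the following holds. We have $\operatorname{rank}Q_n\prec n^{2\delta}$. For every matrix $A$ with $p$ columns and at most $p$ rows, and every unit vector $u$, that are functions of $S_n$,*
$$\|A\Delta_nA^T\|\prec\mathfrak b(A):=n^{-1-\delta/2}\|A\|_F^2+n^{2\delta-1}\|A\|^2,\qquad u^TQ_nu\prec n^{2\delta-1}.$$

The point is that $A$ and $u$ may be built from the eigenvectors of the oracle.

## 3. Eigenvalues and eigenvectors of $\hat R_n$

Write $\lambda_k=\lambda_k(R_n)$ and $\hat\lambda_k=\lambda_k(\hat R_n)$. Let $\Pi_k$ and $\hat\Pi_k$ be the projections onto the corresponding first $k$ eigenvectors.

**Theorem 3.1.** *Assume (A)–(C) and fix $\tau>0$. Put $\eta=n^{-1+3\delta}$ and $L=\lceil n^{3\delta}\rceil$. With probability tending to one, the following hold simultaneously for all $k$.*

1. *If $\lambda_k\ge\tau$, then $|\hat\lambda_k-\lambda_k|\le k\eta$.*
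2. *We have $\hat\lambda_k\le\max(\lambda_k,\tau)+\eta$. If $\lambda_{k+L}\ge\tau$, then also $\hat\lambda_k\ge\lambda_{k+L}-\eta$.*
3. *If $\lambda_k>\lambda_{k+1}\ge\tau$, then $\|\hat\Pi_k-\Pi_k\|_F^2\le4k\eta/(\lambda_k-\lambda_{k+1})$.*

The parameter $\delta$ may be arbitrarily small. No regularity of the spectrum of $\Sigma$ is needed, and its eigenvectors are arbitrary. By part 1, every limit theorem for finitely many leading eigenvalues of $R_n$, at a scale larger than $\eta$, holds for $\hat R_n$ as well.

Since $\|R_n-S_n\|\to0$ in probability and $\tau$ is arbitrary, part 2 gives the LSD.

**Corollary 3.2.** *Assume (A)–(C) and that $F^\Sigma$ converges weakly to $\mu_\Sigma$. Then $F^{\hat R_n}$ converges weakly in probability to the generalized Marčenko–Pastur law, whose Stieltjes transform solves*
$$s(z)=\int\frac{\mu_\Sigma(dt)}{t\{1-c-czs(z)\}-z},\qquad \operatorname{Im}z>0.$$

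**Remark 3.3.** The theorem bounds the $L$ smallest eigenvalues only from above. Its accuracy falls just short of what a central limit theorem for linear spectral statistics requires. The construction is asymptotic, and we make no claim about small samples.

## 4. Tracy–Widom law

Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$. Put $\theta_j=\sigma_j\beta/(1-\sigma_j\beta)$, where $\beta\in(0,1/\sigma_1)$ is determined by $n^{-1}\sum_j\theta_j^2=1$. Define
$$E_+=\frac1\beta\Big(1+\frac1n\sum_j\theta_j\Big),\qquad\varsigma=\frac1\beta\Big(1+\frac1n\sum_j\theta_j^3\Big)^{1/3}.$$

**Theorem 4.1.** *Assume (A)–(C) and $\limsup\sigma_1\beta<1$. Then $\hat\lambda_k-\lambda_k(S_n)=o_P(n^{-2/3})$ for each fixed $k$, and*
$$n^{2/3}(\hat\lambda_1-E_+)/\varsigma\xrightarrow{d}TW_1.$$

The condition on $\beta$ is the usual one for Gaussian data. The centering and scaling involve neither $\nu$ nor the $f_j$.

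### 4.1. Uncorrelated case

If $\Sigma=I$, then $E_+=(1+\sqrt{p/n})^2$ and $\varsigma=(1+\sqrt{p/n})^{4/3}(p/n)^{-1/6}$. The classical largest root test, applied to $\hat R_n$, therefore has the correct asymptotic level for every $\nu$ satisfying (B). Under this null hypothesis the coordinates are still dependent, unless $\nu$ is a point mass.

### 4.2. MA(1) model

Let $\Sigma$ be tridiagonal with off-diagonal entry $\rho$, where $0<|\rho|<1/2$. Its eigenvalues have a limiting arcsine law. The limit of $n^{-1}\sum_j\theta_j^2$ diverges as $\beta\uparrow1/(1+2|\rho|)$. Hence $\limsup\sigma_1\beta<1$ and Theorem 4.1 applies.

### 4.3. Spiked model

Let $\Sigma=\operatorname{corr}(I+\theta uu^T)$, where $\|u\|=1$ and $\max_j|u_j|\to0$. Suppose $\theta>\sqrt c$, and let $\hat u$ be the leading eigenvector of $\hat R_n$. Theorem 3.1 and the Gaussian results (Paul 2007; Benaych-Georges and Nadakuditi 2011) give, in probability,
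$$\hat\lambda_1\to(1+\theta)(1+c/\theta)>(1+\sqrt c)^2,\qquad(\hat u^Tu)^2\to\frac{1-c/\theta^2}{1+c/\theta}.$$

This threshold is optimal. If $\theta<\sqrt c$ and $u$ is uniform on the sphere, no test based on the Gaussian sample is consistent (Onatski, Moreira and Hallin 2013). The ranks of (2.1) can be simulated from that sample, so no rank test is consistent either.

# Appendix

The constants $C$ and $c'$ may depend on $C_0,c,\nu,\delta,\tau$. We use the following standard facts.

- Bounds $\prec$ pass to expectations of variables with polynomially bounded moments.
- An event that holds w.o.p. also does so conditionally, for all values of the conditioning variables outside a set of probability $O(n^{-D})$.
- W.o.p., a Gaussian sample covariance matrix has bounded norm and diagonal entries $1+O_\prec(n^{-1/2})$.

## A1. Two concentration inequalities

Let $Z$ be an $m\times p$ matrix with i.i.d. $N(0,\Sigma)$ rows $z_i^T$, where $m\asymp n$, and put $S=Z^TZ/m$. Attach to the rows i.i.d. marks independent of $Z$. Let $\mathcal G$ be generated by $S$ and by any variables independent of $Z$ and the marks. Write $P_*$ and $E_*$ for probability and expectation given $\mathcal G$.

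Under $P_*$, a row $z$ is distributed as $Z_0^Tu$. Here $Z_0$ is any matrix with $Z_0^TZ_0=mS$, and $u$ is uniform on the unit sphere of $\mathbb R^m$. Hence $z$ is symmetric and $E_*zz^T=S$. Also $\|Az\|\prec\|A\|_F$ for $\mathcal G$-measurable $A$, and
$$z_j\text{ has density }\varphi(x)\{1+O_\prec(n^{-1/2})\}\text{ on }|x|\le\log n.\tag{A.1}$$

**Lemma A.1.** *Let $z$ have the law $N(0,\Sigma)$ or its law under $P_*$. For functions $h_j$ of polynomial growth, $\operatorname{var}\sum_jh_j(z_j)\le C\sum_j\operatorname{var}h_j(z_j)$. Moreover, up to an error $O(n^{-D})$,*
$$\sum_j\{h_j(z_j)-Eh_j(z_j)\}\prec\Big(\sum_j\operatorname{var}h_j(z_j)\Big)^{1/2}+\max_j\sup_{|x|\le\log n}|h_j(x)|.$$

*Proof.* Suppose unit vectors $a_j$ satisfy $\sum_ja_ja_j^T\preceq rI$, and $u$ is uniform on the sphere. Barthe, Cordero-Erausquin and Maurey (2006) proved that, for $F_j\ge0$,
$$E\prod_jF_j(a_j^Tu)\le\prod_j\{EF_j(a_j^Tu)^{2r}\}^{1/(2r)}.$$
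The same holds for standard Gaussian $u$ (Chen, Dafnis and Paouris 2015). Take the $a_j$ to be the normalized columns of $Z_0$ or of $\Sigma^{1/2}$, so that $r\le C$. For bounded $h_j$, take $F_j$ to be the exponential of $t(h_j-Eh_j)$. Letting $t\to0$ gives the variance bound, which extends by approximation. The usual proof of Bernstein's inequality, after truncation at $\log n$, gives the second bound. ∎

**Lemma A.2.** *Let $h_i$ be a $\mathcal G$-measurable matrix-valued function of the $i$th row and its mark. Assume its dimensions are $O(n)$ and $\|h_i\|\prec b$. Let $\sigma^2$ be the larger of $\|\sum_iE_*h_ih_i^T\|$ and $\|\sum_iE_*h_i^Th_i\|$. Then*
$$\sum_i(h_i-E_*h_i)\prec\sigma+b.$$

*Proof.* By truncation and dilation, assume that $h_i$ is symmetric of order $d=O(n)$ and that $\|h_i\|\le b$. Write $Z=OZ_0$, where $Z_0$ is a copy of $Z$ and $O$ is an independent Haar matrix in $SO(m)$. Condition on $Z_0$ and $\mathcal G$. The conditional means of $h_i$ and $h_i^2$ are then $E_*h_i$ and $E_*h_i^2$.

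Consider the following reversible process. Each pair of rows of $O$ is rotated by a uniform angle at rate $1/m$, and each mark is resampled at rate 1. One step of Kac's walk on $SO(m)$ has spectral gap $(m+2)/\{2m(m-1)\}$ (Maslen 2003; Carlen, Carvalho and Loss 2003). So our process has gap at least $1/4$.

Put $[X]_q=(E\operatorname{tr}|X|^q)^{1/q}$. For a reversible process with gap bounded below, Huang and Tropp (2021) proved that
$$[F-EF]_{2q}\le C_q[\Gamma(F)]_q^{1/2}$$
for symmetric matrix functions $F$ and integers $q\ge2$. Here $\Gamma(F)$ is half the sum, over all jumps, of the rate times the mean squared increment of $F$.

Take $F=\sum_ih_i$ and $V=\sum_ih_i^2$. A jump changes at most two terms of $F$. By operator convexity of the square,
$$\Gamma(F)\preceq C(V+E'V'+E''V'').$$
Here $V'$ is the value of $V$ after the pairs of a uniformly random maximal matching are rotated independently. Each pair belongs to this matching with probability at least $1/m$. Likewise $V''$ is the value of $V$ after all marks are resampled. The expectations $E'$ and $E''$ are over these operations. Both $V'$ and $V''$ have the law of $V$, so Jensen's inequality gives
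$$[F-EF]_{2q}\le C_q[V]_q^{1/2}.$$

Apply the same bound to $V$ in place of $F$, using $\sum_ih_i^4\preceq b^2V$. This gives
$$[V]_q\le d^{1/q}\sigma^2+C_qd^{1/(2q)}b[V]_q^{1/2}.$$
Hence $[V]_q\le C_qd^{1/q}(\sigma^2+b^2)$. Markov's inequality with large $q$ completes the proof. ∎

## A2. Proof of Proposition 2.1

Given the $\xi_i$, the arcsine formula for bivariate normal signs shows that each coordinate contributes $T$ to the mean of $A_{12}^TA_{13}$. This proves the variance bound. Since $T$ is strictly increasing in $\xi_1$, it is constant only when $\nu$ is a point mass. Exchangeability of three continuous observations gives $ET=1/3$.

If $\Sigma=I$, the coordinates are independent given the $\xi_i$. An off-diagonal entry of $K_n$ is then a centered U-statistic with variance $\binom n2^{-1}\{2(n-2)ET^2+1\}$. Summing over the entries gives the limit $1+4cET^2$. ∎

## A3. Proof of Proposition 2.2

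Put $q(s)=\min(s,1)^2P(\xi\ge s)$. Then $P(q(\xi)\le u)\le Cu$. Indeed, choose $s_0\le1$ with $P(\xi\ge s_0)\ge1/2$. Below $s_0$, use the first part of (B). Above $s_0$, use that $\nu([\xi,\infty))$ is stochastically larger than a uniform variable. Condition (B) also gives a polynomial bound on the upper tail of $\xi$.

Let $\Omega$ be the event that, in each half,
$$q(\xi_l)\ge n^{-\delta}/l\quad\text{and}\quad n^{-C}\le\xi_l\le n^C\qquad\text{for all }l\le m.$$
For large $C$, a union bound gives $P(\Omega)\to1$.

Fix one half as the target, with latent matrix $Z$, $S=Z^TZ/m$ and marks $(\xi_i,\omega_i,\gamma_i)$. Let $\mathcal G$ be generated by $S$ and all variables of the reference half. Note that $S_n$ is $\mathcal G$-measurable. The analysis of this half uses only the part of $\Omega$ that concerns the reference half. Put $\bar\varepsilon=n^{(\delta-1)/2}$.

**Lemma A.3.** *There are a $\mathcal G$-measurable function $g$ of a row and its mark, and a $\mathcal G$-measurable diagonal matrix $D\prec\bar\varepsilon$, with the following properties. Let $G$ be the matrix with rows $g_i^T$. For $\mathcal G$-measurable $A$,*
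$$(I-\mathsf P)(Y-Z-G)\prec n^{-10},\qquad\operatorname{rank}\mathsf P\prec n^{2\delta},\tag{A.2}$$
$$E_*gg^T\prec\bar\varepsilon^2,\qquad E_*zg^T-SD\prec\bar\varepsilon^2,\qquad\|Ag\|\prec n^{-\delta/2}\|A\|_F+\|A\|.\tag{A.3}$$

**Lemma A.4.** *For every $\mathcal G$-measurable unit vector $u$, $\|\mathsf PZu\|\prec n^\delta$.*

**Lemma A.5.** *Let $S_1,S_2$ be the matrices $S$ of the two halves, and put $R^\circ=\{\operatorname{corr}(S_1)+\operatorname{corr}(S_2)\}/2$. If $A$ is a function of $S_n$, then $A(R^\circ-R_n)A^T\prec\mathfrak b(A)$.*

We first deduce the proposition. Apply Lemma A.2 to $h_i=(Az_i)(Ag_i)^T/m$. By (A.3) and $\|Az\|\prec\|A\|_F$,
$$\sigma\prec n^{-1/2}\bar\varepsilon\|A\|\|A\|_F,\qquad b\prec n^{-1}\|A\|_F\big(n^{-\delta/2}\|A\|_F+\|A\|\big).$$
Both are $O_\prec(\mathfrak b(A))$ by the arithmetic–geometric mean inequality. Applying the lemma to $h_i=(Ag_i)(Ag_i)^T/m$ gives
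$$m^{-1}\|GA^T\|^2\prec\bar\varepsilon^2\|A\|^2+n^{-1}\big(n^{-\delta/2}\|A\|_F+\|A\|\big)^2.\tag{A.4}$$
With $\tilde Y=Z+G$, it follows that
$$m^{-1}\tilde Y^T\tilde Y=(I+D)S(I+D)+\mathcal E,\qquad A\mathcal EA^T\prec\mathfrak b(A).$$
In particular $\mathcal E\prec1$ and $\mathcal E_{jj}\prec n^{2\delta-1}$.

Lemma A.4 and (A.4) give $m^{-1}\|\mathsf P\tilde Yu\|^2\prec n^{2\delta-1}$ for $\mathcal G$-measurable unit vectors $u$. By (A.2),
$$C_1=m^{-1}\tilde Y^T(I-\mathsf P)\tilde Y+O_\prec(n^{-5}).$$
Its diagonal entries are therefore $(1+D_{jj})^2S_{jj}+O_\prec(n^{2\delta-1})$. Put $\Lambda=(I+D)^{-1}\operatorname{diag}(S)^{-1/2}$, which is $\mathcal G$-measurable and bounded w.o.p. Then
$$\operatorname{corr}(C_1)=\operatorname{corr}(S)+\Lambda\mathcal E\Lambda-m^{-1}\Lambda\tilde Y^T\mathsf P\tilde Y\Lambda+O_\prec(n^{2\delta-1}).$$

Let $Q_n$ be the average of $m^{-1}\Lambda\tilde Y^T\mathsf P\tilde Y\Lambda$ over the two halves. Apply the bounds above with $A\Lambda$ and $\Lambda u$, and use Lemma A.5. This proves Proposition 2.2. ∎

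It remains to prove the three lemmas. We begin with the accuracy of the templates.

### A3.1. Accuracy of the templates

Write $x'_l=\xi'_lz'_l$. For $l\le L_0$ put
$$\varepsilon_l=\bar\varepsilon\sqrt l\le n^{-\delta/2},\qquad d_{lj}(y)=\psi_l(r_j(\xi'_ly))-y.$$
If $x=\xi z$ and $\rho=\xi/\xi'_l$, then $v_l(x)_j=\rho z_j+d_{lj}(\rho z_j)$.

**Lemma A.6.**

*(a) $d_{lj}(y)^2\varphi(y)\prec\varepsilon_l^2$ uniformly in $|y|\le\log n$.*

*(b) W.o.p. $|\mathcal T|\le C\log^2n$. There are sets $\mathcal A_l\subset\{s:|s/\xi'_l-1|\le4\kappa\}$, determined by the reference half, with $\nu(\mathcal A_l)\prec1/l$. W.o.p., $\ell_i=l\ge1$ implies $\xi_i\in\mathcal A_l$. The number of indices with $\ell_i=0$ is $O_\prec(n^{2\delta})$.*

*Proof.* (a) Let $\Psi(t)=E\Phi(t/\xi)$ and $\bar\Psi=1-\Psi$. We claim that
$$(1+t)\Psi'(t)\ge c'\bar\Psi(t)\qquad(t\ge0).\tag{A.5}$$
This is clear for $t\le C_0$. For $t>C_0$, put $U=t/\xi$, so that $t\Psi'(t)=EU\varphi(U)$ and $\bar\Psi(t)=E\bar\Phi(U)$. On $\{U\ge1/C_0\}$ we have $\bar\Phi(U)\le C_0^2U\varphi(U)$. By (B),
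$$P(U<1/C_0)\le P(1/C_0\le U<1)\le CEU\varphi(U).$$
This proves (A.5).

Let $\vartheta(u)=\arcsin\sqrt u$, $H=\vartheta\circ\Phi$ and $\tilde H=\vartheta\circ\Psi$. Suppose a count out of $m$, with mean $m\pi$, and its complement both satisfy Bernstein's inequality. Then $\vartheta(\text{count}/m)-\vartheta(\pi)\prec m^{-1/2}$. Using independence for the columns, Lemma A.1 for the rows, and monotonicity on a grid, we obtain
$$\sup_t|\vartheta(r_j(t)/m)-\tilde H(t)|\prec n^{-1/2},\qquad\sup_y\Big|\vartheta\Big(\frac{\#\{k:z'_{lk}\le y\}}p\Big)-H(y)\Big|\prec n^{-1/2}.\tag{A.6}$$

We have $\bar\Psi(s|y|)\ge P(\xi\ge s)\bar\Phi(|y|)$ and $H'(y)\le C(1+|y|)\bar\Phi(|y|)^{1/2}$. Together with (A.5), these give
$$\frac d{dy}\tilde H(sy)\ge\frac{c'q(s)^{1/2}}{(1+|y|)^2}H'(y).$$
On $\Omega$, $\{nq(\xi'_l)\}^{-1/2}\le\varepsilon_l$. Fix $\epsilon>0$ and $|y|\le\log n$. W.o.p. all $|z'_{lk}|\le\log n$. By the first bound in (A.6), the inequality $r_k(x'_{lk})\le r_j(\xi'_ly)$ then

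- holds when $H(z'_{lk})\le H(y)-n^\epsilon\varepsilon_l$;
- fails when $H(z'_{lk})\ge H(y)+n^\epsilon\varepsilon_l$.

The second bound in (A.6) now gives
$$H(y+d_{lj}(y))-H(y)\prec\varepsilon_l.$$
Note that $H'\ge c'\sqrt\varphi$, and that $\varphi$ changes by a bounded factor within distance $\kappa$ of $y$. Hence $\min(|d_{lj}(y)|,\kappa)\sqrt{\varphi(y)}\prec\varepsilon_l$. Since $|d_{lj}(y)|\le2\log n$, part (a) follows.

(b) Let $x=\xi z$ be any observation from either half, and let $\rho=\xi/\xi'_l$. Put $y_0=(\delta\log n/2)^{1/2}$. By (a), $d_{lj}\prec n^{-3\delta/8}$ on $[-y_0,y_0]$. By the row bound in (A.6), the fraction of $j$ with $3|z_j|>y_0$ is $O_\prec(n^{-\delta/36})$. Also $\|z\|^2/p=1+O_\prec(n^{-1/2})$. Therefore, w.o.p.,
$$|N_l(x)-\rho|\le n^{-\delta/80}\ \text{ if }\rho\le3,\qquad N_l(x)\ge2\ \text{ if }\rho>3.\tag{A.7}$$
The second statement uses the monotonicity of $\psi_l\circ r_j$.

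By (A.7), the numbers $\log\xi'_l$ with $l\in\mathcal T$ are $\kappa/2$-separated. They lie in an interval of length $C\log n$, which bounds $|\mathcal T|$.

Define
$$\mathcal U_l=\{s:|\log(s/\xi'_k)|>\kappa/2\text{ for all }k<l\},\qquad\mathcal A_l=\mathcal U_l\cap\{s:|s/\xi'_l-1|\le4\kappa\}.$$
Suppose $\xi\notin\mathcal U_l$. Step 2 and (A.7) provide a kept $k<l$ with $|N_k(x)-1|\le3\kappa/2+o(\kappa)$, which is less than $\omega$. So the label $l$ forces $\xi\in\mathcal A_l$, and the label $0$ forces $\xi\in\mathcal U_{L_0+1}$.

Finally, cut $[n^{-C},n^C]$ into $O(\log^2n)$ cells of logarithmic length $\kappa/2$. For $l\ge2$, w.o.p. every cell of $\nu$-mass at least $\log^2n/(l-1)$ contains some $\xi'_k$ with $k<l$. The mass outside the cells is at most $1/n$. Hence $\nu(\mathcal U_l)\prec1/l$, and the remaining claims follow. ∎

We record the consequence
$$\sum_{l\in\mathcal T}\nu(\mathcal A_l)\varepsilon_l^2\prec\bar\varepsilon^2,\qquad\sum_{l\in\mathcal T}\nu(\mathcal A_l)\varepsilon_l\prec\bar\varepsilon.\tag{A.8}$$

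### A3.2. Proof of Lemma A.3

Fix $l\in\mathcal T$ and suppress it from the notation. Thus $\varepsilon=\varepsilon_l\ge n^{-1/2}$. Let $\zeta\sim N(0,1)$.

*Step 1: the bias.* For $|\rho-1|\le6\kappa$, define
$$\mu_j(\rho)=Ed_j(\rho\zeta),\qquad\bar N(\rho)^2=p^{-1}\sum_jE\{\rho\zeta+d_j(\rho\zeta)\}^2.$$
On $|y|\le5\sqrt{\log n}$, the density of $\rho\zeta$ is at most $C\varphi(y)$. So Lemma A.6(a) gives $Ed_j(\rho\zeta)^2\prec\varepsilon^2$. By (A.1), the same holds for $E_*d_j(\rho z_j)^2$.

For measurable $h$ of polynomial growth,
$$\partial_\rho^kEh(\rho\zeta)=\rho^{-k}E[h(\rho\zeta)P_k(\zeta)],$$
where $P_k$ is a polynomial. Hence every fixed derivative, including the one of order zero, is $O_\prec(\sqrt p\,\varepsilon)$ for $\mu(\rho)$ and $O_\prec(\varepsilon)$ for $\bar N(\rho)-\rho$. In particular $\bar N$ is invertible. For $|t-1|\le5\kappa$ define
$$M_l(t)=\mu(\bar N^{-1}(t))/t.$$
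Every fixed derivative of $M_l$ is $O_\prec(\sqrt p\,\varepsilon)$. By Jackson's theorem, $M_l$ is within $O_\prec(n^{-20})$ of a vector polynomial of degree at most $n^\delta$.

For $\xi\in\mathcal A_l$, put $\rho=\xi/\xi'_l$, $N=N_l(\xi z)$ and $t=N+\gamma/\sqrt p$. Define
$$g^{(l)}=v_l(\xi z)/N-M_l(t)-z.$$
W.o.p. both $N$ and $t$ are within $5\kappa$ of 1, and we set $g^{(l)}=0$ otherwise. Let
$$g=\sum_{l\in\mathcal T}1\{\ell=l,\ \xi\in\mathcal A_l\}\,g^{(l)}.$$
W.o.p., the $i$th row of $Y-Z-G$ is $M_{\ell_i}(t_i)$ whenever $\ell_i\ge1$. The definition of $\mathsf P$ and Lemma A.6(b) now give (A.2).

*Step 2: size of $g^{(l)}$.* Condition also on $\xi\in\mathcal A_l$. Write $d=(d_j(\rho z_j))_j$, $\mu=\mu(\rho)$ and $\bar N=\bar N(\rho)$. Then
$$g^{(l)}=\Big(\frac\rho N-1\Big)z+\frac{d-\mu}N+w,\qquad w=\frac\mu N-M_l\big(N+\gamma/\sqrt p\big).\tag{A.9}$$
By Lemma A.1 and (A.1),
$$N-\bar N\prec n^{-1/2},\qquad\|E_*d-\mu\|\prec\varepsilon.$$
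Thus $\rho/N-1\prec\varepsilon$. Since $\mu=\bar NM_l(\bar N)$, we also get $\|w\|\prec\varepsilon$.

Next, $N(z)^2-N(-z)^2=p^{-1}\sum_jh_j(z_j)$, where each $h_j$ is odd and has variance $O_\prec(\varepsilon^2)$. Lemma A.1 gives
$$N(z)-N(-z)\prec\varepsilon/\sqrt p.\tag{A.10}$$

The variance bound of Lemma A.1 gives $E_*\{u^T(d-\mu)\}^2\prec\varepsilon^2$ for unit vectors $u$. Therefore $E_*g^{(l)}g^{(l)T}\prec\varepsilon^2$.

Let $\chi$ be an independent standard Gaussian vector. Lemma A.1, applied conditionally on $\chi$, gives
$$\chi^TA(d-\mu)\prec\varepsilon\|A^T\chi\|+\|A^T\chi\|_\infty\prec\varepsilon\|A\|_F+\|A\|.$$
Given $d$, the left side is normal with standard deviation $\|A(d-\mu)\|$. So that norm obeys the same bound, and so does $\|Ag^{(l)}\|$. Together with (A.8), this proves the first and third bounds in (A.3).

*Step 3: conditional mean of $zg^{(l)T}$.* Let $e_j$ be the $j$th coordinate vector. Rotational symmetry about the $j$th column of $Z_0$ gives
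$$E_*[z\,h(z_j)]=Se_j\frac{E_*[z_jh(z_j)]}{S_{jj}},\qquad E_*[h(z_j)zz^T]=\alpha_jS+\beta_jSe_je_j^TS.$$
If $h\prec1$, then $\beta_j\prec1$ and $\alpha_j=E_*h(z_j)+O_\prec(1/n)$. We treat the three terms of (A.9) in turn.

For the first term, expand
$$\frac\rho N-1=\Big(\frac\rho{\bar N}-1\Big)-\frac{\rho(N^2-\bar N^2)}{2\bar N^3}+O_\prec(1/n).$$
Here $N^2-\bar N^2=p^{-1}\sum_jh_j(z_j)$, with $h_j\prec1$ and $E_*h_j\prec n^{-1/2}$. Since $p^{-1}S\operatorname{diag}(\beta_j)S\prec1/n$, this term contributes $\alpha S+O_\prec(1/n)$ for a scalar $\alpha\prec\varepsilon$.

In the second term, replacing $N$ by $\bar N$ costs $O_\prec(n^{-1/2}\varepsilon)$ by the Cauchy–Schwarz inequality. What remains is $S$ times a diagonal matrix of norm $O_\prec(\varepsilon)$.

The vector $w$ depends on $z$ only through $N$, with Lipschitz constant $O_\prec(\sqrt p\,\varepsilon)$. By symmetry and (A.10),
$$E_*zw^T=\tfrac12E_*\big[z\{w(z)-w(-z)\}^T\big]\prec\varepsilon^2.$$
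Altogether, for a diagonal matrix $D_l(\xi)\prec\varepsilon_l$,
$$E_*[zg^{(l)T}\mid\xi]=SD_l(\xi)+O_\prec(\varepsilon_l^2).\tag{A.11}$$

*Step 4: the label.* Let $\bar\ell$ be the first $l\in\mathcal T$ with $\xi\in\mathcal A_l$ and $|\bar N_l(\xi/\xi'_l)-1|\le\omega$, and let $\bar\ell=0$ if there is none. This label does not depend on $z$ or $\gamma$.

W.o.p. $\ell=\bar\ell$, unless $\omega$ is within $n^{\epsilon-1/2}$ of one of the numbers $|\bar N_l-1|$. This exceptional event depends only on $(\xi,\omega)$. Given $\xi$, its probability is at most $Cn^{\epsilon-1/2}\log^3n$. Replacing $\ell$ by $\bar\ell$ therefore changes $E_*zg^T$ by
$$O_\prec\Big(\sum_l\nu(\mathcal A_l)n^{-1/2}\varepsilon_l\Big)\prec\bar\varepsilon^2.$$
Take $D=\sum_lE_*[1\{\bar\ell=l\}D_l(\xi)]$. Then (A.8) and (A.11) give $D\prec\bar\varepsilon$ and the second bound in (A.3). ∎

### A3.3. Proof of Lemma A.4

The projection $\mathsf P$ is determined by the pairs $(\ell_i,t_i)$. We show that these pairs carry little information about the signs of the rows.

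Write $z_i=s_iz_i^\circ$, where the $s_i$ are i.i.d. uniform signs independent of the $z_i^\circ$. Condition on the reference half and on all $(z_i^\circ,\xi_i,\ell_i,t_i)$. This fixes $\mathcal G$ and $\mathsf P$. The $s_i$ remain independent, with means $\bar s_i$, say.

Given the reference half, $z_i^\circ$ and $\xi_i$, let $q_\pm$ be the densities of $(\ell_i,t_i)$ when $s_i=\pm1$. The conditional mean of $\bar s_i^2$ is
$$\int\frac{(q_+-q_-)^2}{2(q_++q_-)}\le\int(\sqrt{q_+}-\sqrt{q_-})^2.$$
Let $\pi_l^\pm$ be the corresponding label probabilities, and put $a_l=N_l(\xi_iz_i^\circ)-N_l(-\xi_iz_i^\circ)$. The Hellinger affinity of two normal laws with variance $1/p$ and means $a_l$ apart is $\exp(-pa_l^2/8)$. So the last integral is at most
$$\sum_{l\ge0}|\pi_l^+-\pi_l^-|+\frac p4\sum_{l\ge1}\sqrt{\pi_l^+\pi_l^-}\,a_l^2.$$

Use the same $\omega_i$ for both signs. If the two labels differ, let $l$ be the smaller nonzero one. Then $\xi_i\in\mathcal A_l$ w.o.p., and $\omega_i$ lies in an interval of length at most $|a_l|$. By (A.10), the last display is therefore $O_\prec(\sum_l1\{\xi_i\in\mathcal A_l\}\varepsilon_l^2)$.

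Given the reference half, the $\bar s_i^2$ are i.i.d. and bounded by 1. By (A.8), their mean is $O_\prec(\bar\varepsilon^2)$. Bernstein's inequality gives $\sum_i\bar s_i^2\prec n^\delta$.

Now put $b_i=u^Tz_i^\circ$, so that $b_i\prec1$ and $Zu=(s_ib_i)_i$. The conditional mean of $Zu$ has norm $O_\prec(n^{\delta/2})$. Apply Hoeffding's inequality along an orthonormal basis of the range of $\mathsf P$. It shows that the projection of the centered part has norm $O_\prec((\operatorname{rank}\mathsf P)^{1/2})\prec n^\delta$. ∎

### A3.4. Proof of Lemma A.5

Let $B=(S_1-S_2)/2$ and $\Lambda_0=\operatorname{diag}(S_n)^{-1/2}$. We have $\operatorname{diag}(B)\prec n^{-1/2}$. Expand $\operatorname{corr}(S_n\pm B)$ to first order in $\operatorname{diag}(B)$ and average the two expansions. This gives
$$R^\circ=R_n-\tfrac12(J+J^T)+O_\prec(1/n),\qquad J=\Lambda_0^3\operatorname{diag}(B)B\Lambda_0.$$
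Write $B=n^{-1}\sum_{a\le m}B_a$ with $B_a=z_az_a^T-z'_az_a'^T$, and expand $\operatorname{diag}(B)B$ as a double sum.

For the terms with equal indices, put $w_a=\operatorname{diag}(B_a)z_a$. These vectors are i.i.d. and satisfy $\|w_a\|^2\prec n$. Their second moment is $Ew_aw_a^T=4\Sigma+8\Sigma\circ\Sigma\circ\Sigma$, which has bounded norm. The matrix Chernoff inequality gives $\sum_aw_aw_a^T\prec n$. The same holds with $z'_a$ in place of $z_a$. Hence $n^{-2}\sum_a\operatorname{diag}(B_a)B_a\prec1/n$.

For the other terms we use decoupling. Put $B_I=n^{-1}\sum_{a\in I}B_a$. Their sum is four times the average of $\operatorname{diag}(B_I)B_{I^c}$ over all subsets $I\subset\{1,\dots,m\}$. The sets with $|I^c|<m/4$ have exponentially small weight.

For any other $I$, condition on the rows indexed by $I$ in both halves and on the Gram matrix of the remaining $2|I^c|$ rows. This fixes $S_n$ and $\operatorname{diag}(B_I)\prec n^{-1/2}$. The matrix $A\Lambda_0^3\operatorname{diag}(B_I)B_{I^c}\Lambda_0A^T$ is a sum of functions of the remaining rows. Its conditional mean is zero, because half of its terms carry each sign. Lemma A.2 bounds it by
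$$O_\prec\big(n^{-1}\|A\|\|A\|_F+n^{-3/2}\|A\|_F^2\big)\prec\mathfrak b(A).$$
Minkowski's inequality for high moments carries this bound to the average over $I$. ∎

## A4. Proof of Theorem 3.1

*Step 1: an upper bound on the density of eigenvalues.* For $x\ge\tau$ put $W_x=(|R_n-x|+\eta)^{-1/2}$. We claim that, uniformly in $x$,
$$\|W_x\|_F^2\prec n.\tag{A.12}$$
By dyadic summation and a grid in $x$, it suffices to prove the following. For $\eta\le h\le x/2$, w.o.p. the number $\mathcal N$ of eigenvalues in $[x-h,x+h]$ is at most $Cnh$. We follow the argument of Erdős, Schlein and Yau (2009).

Write $R_n=U^TU$, where $U$ has the normalized latent columns $u_j$. Let $U_j$ be $U$ without column $j$. With $z=x+ih$, the Schur complement formula gives
$$[(R_n-z)^{-1}]_{jj}=-\frac1{z\{1+u_j^T(U_jU_j^T-z)^{-1}u_j\}}.$$
Let $\mathsf Q_j$ be the spectral projection of $U_jU_j^T$ on $[x-h,x+h]$. By interlacing, its rank is at least $\mathcal N-1$.

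Given the other columns, the $j$th latent column is Gaussian with covariance $s^2I$, where $s^2\ge1/C_0$. Anderson's inequality and the lower tail of the $\chi^2$ law show that w.o.p. $\|\mathsf Q_ju_j\|^2\ge c'\operatorname{rank}(\mathsf Q_j)/n$ whenever this rank is at least $nh/2$.

If $\mathcal N>nh$, every diagonal resolvent entry is thus at most $Cnh/\mathcal N$ in modulus. On the other hand, $\operatorname{Im}\operatorname{tr}(R_n-z)^{-1}\ge\mathcal N/(2h)$. Hence $\mathcal N\le Cnh$, and (A.12) follows.

*Step 2: eigenvalues.* Take $x=\max(\lambda_k,\tau)$, which is a function of $S_n$. Proposition 2.2 and (A.12) give $W_x\Delta_nW_x\prec n^{-\delta/2}$. So with probability tending to one, for all $k$,
$$h_-(R_n)\preceq R_n+\Delta_n\preceq h_+(R_n),\qquad h_\pm(\lambda)=\lambda\pm\tfrac12(|\lambda-x|+\eta).\tag{A.13}$$
We may also assume that $\operatorname{rank}Q_n\le L$, and that $\phi_a^TQ_n\phi_a\le\eta/2$ for all unit eigenvectors $\phi_1,\dots,\phi_p$ of $R_n$.

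Both $h_\pm$ are increasing. Therefore $\lambda_k(R_n+\Delta_n)\le x+\eta/2$, and $\lambda_k(R_n+\Delta_n)\ge\lambda_k-\eta/2$ when $\lambda_k\ge\tau$. Subtracting $Q_n$ and using Weyl's inequalities proves part 2.

Let $\lambda_k\ge\tau$, and let $u$ be a unit vector in the range of $\Pi_k$. By (A.13),
$$u^T\hat R_nu\ge\lambda_k-\eta/2-\operatorname{tr}(\Pi_kQ_n)\ge\lambda_k-k\eta.$$
The min–max principle gives part 1.

*Step 3: eigenvectors.* For $a\le k$, (A.13) with $x=\lambda_a$ gives $\phi_a^T\hat R_n\phi_a\ge\lambda_a-\eta$. Hence
$$\operatorname{tr}(\Pi_k\hat R_n)\ge\sum_{a\le k}\lambda_a-k\eta.$$
Put $t=\operatorname{tr}\{\Pi_k(I-\hat\Pi_k)\}=\frac12\|\hat\Pi_k-\Pi_k\|_F^2$. Expanding in the eigenvectors of $\hat R_n$ and using part 2, we get
$$\operatorname{tr}(\Pi_k\hat R_n)\le\sum_{a\le k}\lambda_a+k\eta-(\lambda_k-\lambda_{k+1})t.$$
Comparing the two bounds proves part 3. ∎

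## A5. Proof of Theorem 4.1

Write $S=S_n$, and now let $G(z)=(S-z)^{-1}$. The assumption on $\beta$ makes $E_+$ a regular edge in the sense of Knowles and Yin (2017). We use the following results for Gaussian data.

- $n^{2/3}(\lambda_1(S)-E_+)/\varsigma\to TW_1$ in distribution (Lee and Schnelli 2016).
- $\lambda_k(S)-E_+\prec n^{-2/3}$ for fixed $k$ (Knowles and Yin 2017).
- For $z=E_++ih$ with $n^{-2/3}\le h\le n^{-1/6}$, and deterministic unit vectors $u,w$,
$$u^TG(z)w\prec1,\qquad u^T\operatorname{Im}G(z)u\prec\sqrt h.\tag{A.14}$$
This follows from the anisotropic local law of Knowles and Yin (2017).

In particular, $\|G(z)\|_F^2=h^{-1}\operatorname{tr}\operatorname{Im}G(z)\prec n^{4/3}$. Since $\eta=o(n^{-2/3})$, Theorem 3.1 reduces the proof to showing $\lambda_k(R_n)-\lambda_k(S)=o_P(n^{-2/3})$.

Put $D=\operatorname{diag}(S)-I$, so that $D\prec n^{-1/2}$. Let $B=\sum_h\operatorname{Im}G(E_++ih)$, summed over dyadic $h\in[n^{-2/3},n^{-1/6}]$. Gaussian integration by parts gives $E[D_{jj}F]=n^{-1}E[\partial_jF]$, where $\partial_j$ is the derivation with
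$$\partial_jS=\Sigma e_je_j^TS+Se_je_j^T\Sigma.$$
Applying this twice yields
$$E\operatorname{tr}(DBDB)=\frac2n\sum_{j,k}\Sigma_{jk}E[S_{jk}B_{jk}^2]+\frac1{n^2}\sum_{j,k}E[\partial_k\partial_jB_{jk}^2].$$

By (A.14), $|B_{jk}|\le\max_jB_{jj}\prec n^{-1/12}$. Also $\|\Sigma\|_F\|S\|_F\prec n$. So the first term is $O_\prec(n^{-1/6})$.

For the second term, use $\partial_jG=-G(\partial_jS)G$ and $SG=I+zG$. They express $\partial_k\partial_jB_{jk}^2$ as a sum of $O(\log^2n)$ products. Each product has boundedly many factors, which are entries of matrices $\Sigma^a$ or $\Sigma^aG\Sigma^b$ with indices in $\{j,k\}$. Differentiating an entry with indices $j,k$ always leaves such an entry, so each product contains at least two of them. The other factors are $O_\prec(1)$. By the Cauchy–Schwarz inequality, the second term is $O_\prec(n^{-2}n^{4/3})$. Thus
$$E\operatorname{tr}(DBDB)\prec n^{-1/6}.$$

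Let $W=(|S-E_+|+n^{-2/3})^{-1/2}$, and let $\Pi$ be the spectral projection of $S$ on $\{|\lambda-E_+|\le n^{-1/6}\}$. Then $W^2\Pi\preceq CB$, which gives
$$E\|\Pi WDW\Pi\|_F^2\prec n^{-1/6}.$$
The other blocks satisfy
$$(I-\Pi)WDW\prec n^{1/12}n^{-1/2}n^{1/3}=n^{-1/12}.$$
Hence, with probability tending to one,
$$\pm D\preceq n^{-1/20}\big(|S-E_+|+n^{-2/3}\big).$$

The matrix $R_n-x$ is congruent to $S-x-xD$. Take $x=\lambda_k(S)+n^{-7/10}$. The last display bounds $S-x-xD$ from above by an increasing function of $S$. The $k$th eigenvalue of that bound is $-n^{-7/10}+O_\prec(n^{-2/3-1/20})$, which is negative. So $\lambda_k(R_n)<x$. The choice $x=\lambda_k(S)-n^{-7/10}$ gives the matching lower bound in the same way. ∎
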